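\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{Weak solutions to a fluid-structure interaction problem with heat exchange: undamped shells, zero bulk viscosity and conservation of energy}
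\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Navier--Stokes--Fourier gas with the monatomic equation of state, enclosed by a thermoelastic shell with which it exchanges momentum and heat. Weak solutions were known to exist when the shell is linear and has viscosity or rotational inertia, and both viscosities of the gas grow linearly with the temperature. We prove existence without either regularization of the shell, without bulk viscosity, and for a range of transport coefficients that contains the one of the Feireisl--Novotn\'y theory for rigid walls. We also prove existence for thermodynamically consistent shells with general heat capacity and conductivity. In the absence of rotational inertia these solutions conserve the total energy.
\end{abstract}

\section{Introduction}

\subsection{Motivation and literature review}
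Large-data weak solutions of the compressible Navier--Stokes equations go back to Lions \cite{Li} and to Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. For barotropic flows the admissible adiabatic exponent has very recently been lowered below $3/2$ \cite{HPZ,LZ}. For a heat-conducting gas in a rigid container, the reference result is \cite[Theorem 3.1]{FN}. It covers the monatomic pressure, which grows like $\rho^{5/3}$. It allows zero bulk viscosity and a shear viscosity of order $\vt^m$, $2/5<m\le1$, and its solutions conserve the total energy. This generality is needed in applications: kinetic theory gives zero bulk viscosity for a dilute monatomic gas, and $m=1/2$ for hard spheres.

Much less is known when the wall is elastic. Breit and Schwarzacher treated a barotropic fluid in a Koiter shell \cite{BS1}; see \cite{TW} for thermoelastic plates. In \cite{BS2} they obtained energy-conserving solutions for a heat-conducting fluid in a thermally insulating shell. Both \cite{BS1} and \cite{BS2} need a positive bulk viscosity and an adiabatic exponent larger than $12/7$, which excludes $5/3$.

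The closest work to ours is that of M\'acha, Muha, Ne\v casov\'a, Roy and Trifunovi\'c \cite{MMNRT}, who introduced heat exchange between the gas and the shell. They reach the exponent $5/3$ by adding viscosity or rotational inertia to the shell. Both viscosities of their gas are comparable to $1+\vt$, the heat equation of their shell is linear, and the energy balance is an inequality. Later work includes a two-dimensional magnetohydrodynamic version \cite{BHN}, heat transfer through a shell between two incompressible fluids \cite{MS}, and well-posedness and regularity results \cite{BN}.

\subsection{Problem description}

\subsubsection{The problem geometry}
Let $\Gamma=\R^2/\mathbb Z^2$ and let $\Omega\subset\R^3$ be a bounded domain whose boundary is the image of a $C^3$ embedding $\mathbf x:\Gamma\to\R^3$, with outer unit normal $\bn(y)$. Fix real numbers $z_-<0<z_+$ such that
$\Psi(y,z)=\mathbf x(y)+z\bn(y)$ is a $C^2$ diffeomorphism of $\Gamma\times(z_-,z_+)$ onto a neighbourhood of $\partial\Omega$. We use $(y,z)$ as coordinates there. For $w:\Gamma\to(z_-,z_+)$, the domain $\Omega^w$ is given by $z<w(y)$ in this neighbourhood and agrees with $\Omega$ outside it. Its boundary is parametrized by $\Phi_w(y)=\Psi(y,w(y))$, with outer normal $\bn^w$ and area element $J^w$. We put $\Gamma_T=(0,T)\times\Gamma$ and $Q_T^w=\{(t,x):0<t<T,\ x\in\Omega^{w(t)}\}$.

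\subsubsection{The shell}
The displacement $w$ and the temperature $\theta$ of the shell satisfy
\begin{align}
\partial_t^2w+\Delta^2w+\Delta\theta-\alpha_1\Delta\partial_tw-\alpha_2\Delta\partial_t^2w&=J^w\mathbf F\cdot\bn,\\
\partial_t\fs(\theta)-\Delta K(\theta)-\Delta\partial_tw&=J^w\mathfrak q+\sigma_\Gamma .
\end{align}
Here $\alpha_1\ge0$ is the viscosity and $\alpha_2\ge0$ the rotational inertia. In terms of the heat capacity $\fc$ and the conductivity $\fk$ of the shell we define
\[
\fe(\theta)=\int_0^\theta\fc(v)\,dv,\quad \fs(\theta)=\int_1^\theta\frac{\fc(v)}v\,dv,\quad K(\theta)=\int_1^\theta\frac{\fk(v)}v\,dv,\quad \fh(\theta)=\int_1^\theta\frac{\sqrt{\fk(v)}}v\,dv .
\]
We consider two models.
\begin{itemize}
\item[(L)] \emph{The linear shell of \cite{MMNRT}.} Here $\fc=\fk=\ep\theta$ with a constant $\ep>0$, and $\sigma_\Gamma=0$.
\item[(C)] \emph{The conservative shell.} Here $\sigma_\Gamma=|\nabla\fh(\theta)|^2+\alpha_1|\nabla\partial_tw|^2/\theta$ is the entropy production, and $\fc,\fk$ are continuous positive functions on $(0,\infty)$ with
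\begin{equation}\label{ck}
C^{-1}\le\fc,\fk\le C\theta\quad\text{for }\theta\ge1,\qquad \fc\le C\fk\le C^2\quad\text{for }\theta\le1 .
\end{equation}
\end{itemize}
For $\fc=\fk=\theta$, model (C) is the linear shell with its entropy production retained. Constant $\fc$ and $\fk$ give the classical Fourier law with logarithmic entropy.

\subsubsection{The fluid}
In $Q_T^w$ the density $\rho$, the velocity $\bu$ and the temperature $\vt$ solve
\begin{gather*}
\partial_t\rho+\diver(\rho\bu)=0,\qquad \partial_t(\rho\bu)+\diver(\rho\bu\otimes\bu)+\nabla p=\diver\bS,\\
\partial_t(\rho s)+\diver(\rho s\bu)-\diver\big(\kappa(\vt)\nabla\log\vt\big)=\sigma:=\frac{\bS:\nabla\bu}\vt+\kappa(\vt)|\nabla\log\vt|^2,
\end{gather*}
where
\[
\bS=2\mu(\vt)\bD\bu+\zeta(\vt)\diver\bu\,\mathbb I,\qquad \bD\bu=\tfrac12(\nabla\bu+\nabla\bu^{T})-\tfrac13\diver\bu\,\mathbb I .
\]

\subsubsection{The coupling conditions}
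On $\Gamma_T$ we impose
\[
\bu\circ\Phi_w=\partial_tw\,\bn,\quad \vt\circ\Phi_w=\theta,\quad \mathbf F=\big[(p\mathbb I-\bS)\bn^w\big]\circ\Phi_w,\quad \mathfrak q=-\big[\kappa\nabla\log\vt\cdot\bn^w\big]\circ\Phi_w .
\]
The total energy and the total entropy are
\[
E=\int_{\Omega^w}\Big(\tfrac12\rho|\bu|^2+\rho e\Big)+\int_\Gamma\Big(\tfrac12|\partial_tw|^2+\tfrac{\alpha_2}2|\nabla\partial_tw|^2+\tfrac12|\Delta w|^2+\fe(\theta)\Big),\qquad
S=\int_{\Omega^w}\rho s+\int_\Gamma\fs(\theta).
\]
Smooth solutions of (C) conserve $E$. Those of (L) lose energy at the rate $\int_\Gamma(\alpha_1|\nabla\partial_tw|^2+\ep|\nabla\theta|^2)$.

\subsubsection{The initial conditions}
We prescribe the initial values $\rho_0,(\rho\bu)_0,\vt_0,w_0,v_0,\theta_0$ of $\rho,\rho\bu,\vt,w,\partial_tw,\theta$. They are called \emph{admissible} if
\begin{itemize}
\item $w_0\in H^2(\Gamma)$, $z_-<w_0<z_+$, and the initial energy $E_0$ is finite;
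\item $\rho_0\ge0$, $M_0:=\int\rho_0>0$, $(\rho\bu)_0=0$ where $\rho_0=0$, $\vt_0>0$, and $\rho_0s(\rho_0,\vt_0)\in L^1$;
\item $\theta_0\ge0$ in case (L), while $\theta_0>0$ and $\fs(\theta_0)\in L^1(\Gamma)$ in case (C).
\end{itemize}
The initial entropy is denoted by $S_0$.

\subsection{Main result and significance}
The \textbf{constitutive relations} for $p,e,s$ are those of \cite{FN,MMNRT}. These functions are $C^1$ for $\rho,\vt>0$, satisfy $\vt\,ds=de+p\,d(1/\rho)$, and have the form
\begin{equation}\label{c1}
p=p_M+\tfrac a3\vt^4,\qquad \rho e=\rho e_M+a\vt^4,\qquad \rho s=\rho s_M+\tfrac43a\vt^3,\qquad a>0,
\end{equation}
with
\begin{equation}\label{c2}
\partial_\rho p_M>0,\qquad 0<\partial_\vt e_M\le C,\qquad \lim_{\vt\to0}e_M(\rho,\vt)>0,\qquad |\rho\,\partial_\rho e_M|\le Ce_M .
\end{equation}
Put $Z=\rho\vt^{-3/2}$. There are $0<\underline Z<\overline Z$ and $P\in C^1[0,\infty)$ with $P(0)=0$, $P'(0)>0$, such that
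\begin{equation}\label{c3}
p_M=\vt^{5/2}P(Z)\ \text{ if }Z\le\underline Z\text{ or }Z>\overline Z,\qquad p_M=\tfrac23\rho e_M\ \text{ if }Z>\overline Z .
\end{equation}
The transport coefficients $\mu,\zeta,\kappa\in C^1[0,\infty)$ satisfy
\begin{equation}\label{c4}
\mu\simeq(1+\vt)^m,\qquad |\mu'|\le C,\qquad 0\le\zeta\le C(1+\vt)^m,\qquad \kappa\simeq(1+\vt)^\ell,
\end{equation}
where $\simeq$ means comparability up to positive constants, and
\begin{equation}\label{c5}
0\le m\le1,\qquad \ell>\tfrac43,\qquad 5m+\ell>5 .
\end{equation}

\begin{thm}\label{thmL}
Assume \eqref{c1}--\eqref{c5} and let $\alpha_1,\alpha_2\ge0$. For all admissible data, the problem with the linear shell (L) has a weak solution up to degeneracy, in the sense of Definition \ref{def}.
\end{thm}

\begin{thm}\label{thmC}
Assume \eqref{ck}--\eqref{c5} and let $\alpha_1,\alpha_2\ge0$. For all admissible data, the problem with the conservative shell (C) has a weak solution up to degeneracy. If $\alpha_2=0$, this solution satisfies
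\[
E(t)=E_0\qquad\text{for almost every }t .
\]
\end{thm}

The new points are the following.
\begin{enumerate}
\item The condition $\alpha_1+\alpha_2>0$ of \cite[Theorem 1.1]{MMNRT} is removed. The threshold $12/7$ of \cite{BS1,BS2,MMNRT} comes from estimating $\int\rho|\bu||\partial_tw|$ with the isotropic Sobolev inequality. We exploit the fact that $\partial_tw$ is constant along normal lines (Lemma \ref{key}).
\item The bulk viscosity may vanish. This rests on a trace-free Korn inequality in the non-Lipschitz domains $\Omega^w$ (Lemma \ref{korn}). Such an inequality was anticipated in \cite[Remark 1.3]{BS1}.
\item The single pair $(m,\ell)=(1,3)$ of \cite{MMNRT} is replaced by \eqref{c5}. For $\ell=3$ this is the whole range $m>2/5$ of \cite{FN}. For $\ell>5$ it includes constant viscosities.
\item Theorem \ref{thmC} treats shells whose thermodynamics is of the same type as that of the gas, a problem proposed in \cite[Remark 1.5]{MMNRT}. To our knowledge it gives the first energy-conserving weak solutions for a compressible fluid that exchanges heat with a shell.
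\end{enumerate}

\begin{rem}
The range \eqref{c5} is the limit of what the energy and entropy bounds alone can give. Let $\ell\geq 4/3$ and take bumps of heights $\rho=\delta^{-9/5}$, $|\bu|=\delta^{-3/5}$, $\vt=\delta^{-1/\ell}$ on a ball of radius $\delta\to0$. If $5m+\ell\le5$, the energy and $\int\sigma$ remain bounded while the kinetic energy concentrates. If $\ell\le4/3$, the bump $\vt=\delta^{-3/4}$ does the same for the radiation energy. These are not examples of non-existence. We also do not prove an energy equality for (L), or for (C) with $\alpha_2>0$.
\end{rem}

\subsection{Outline of the proof and organization of the paper}
Weak solutions are defined in Section \ref{secweak}. Sections \ref{step1}--\ref{step3} contain the three steps of the proof.
\begin{itemize}
\item[Step 1] \textbf{Approximate solutions.} For (L) these are the solutions of \cite{MMNRT} with regularized coefficients. For (C) we run such a solution next to a heat reservoir on $\Gamma$. At suitably chosen times the two shell temperatures are equalized, and all the energy lost so far is returned as heat.
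\item[Step 2] \textbf{Uniform bounds.} We show that neither the kinetic energy nor the pressure concentrates, in the interior or at the shell.
\item[Step 3] \textbf{The limit.} In the interior we follow the compactness method of \cite{Li,FNP,FN}, checking the exponents for \eqref{c5}. We then prove that every part of the energy converges strongly when $\alpha_2=0$.
\end{itemize}
Two appendices contain the facts about the geometry and the constitutive relations.

\section{Weak solution}\label{secweak}
The trace $\gamma_wf=f\circ\Phi_w$ is discussed in Appendix \ref{appA}. Fluid quantities other than $\bu$ are extended by zero outside $Q_T^w$. A \emph{test pair} $(\bphi,\psi)$ or $(\phi,\psi)$ consists of $\psi\in C_c^\infty([0,T)\times\Gamma)$ and a compactly supported Lipschitz function on $[0,T)\times\R^3$ with $\bphi\circ\Phi_w=\psi\bn$, respectively $\phi\circ\Phi_w=\psi$. We abbreviate
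\begin{align*}
\cF(\bphi)&=\int_{Q_T^w}\rho\bu\cdot\partial_t\bphi+(\rho\bu\otimes\bu+p\mathbb I-\bS):\nabla\bphi,\\
\mathcal H(\phi)&=\int_{Q_T^w}\rho s(\partial_t\phi+\bu\cdot\nabla\phi)-\kappa(\vt)\nabla\log\vt\cdot\nabla\phi+\sigma\phi,\\
\mathcal I(\phi,\psi)&=-\int_{\Omega^{w_0}}\rho_0s(\rho_0,\vt_0)\phi(0)-\int_\Gamma(\fs(\theta_0)-\Delta w_0)\psi(0).
\end{align*}

\begin{mydef}\label{def}
The functions $(\rho,\bu,\vt,w,\theta)$ form a weak solution on $(0,T)$ if the following hold.
\begin{enumerate}
\item $w\in L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$ has values in a compact subset of $(z_-,z_+)$, and $w(0)=w_0$. Moreover $\rho\ge0$, $\vt>0$, $\theta>0$ a.e., $\bu\in L^{5/3}(0,T;W^{1,15/8}(\Omega^w))$, $\log\vt\in L^2(0,T;H^1(\Omega^w))$, and all coefficients of the test functions below are integrable.
\item $\gamma_w\bu=\partial_tw\,\bn$ and $\gamma_w\vt=\theta$.
\item Let $F\in C[0,\infty)\cap C^1(0,\infty)$, $F(0)=0$, be such that $b(\rho)=\rho F'(\rho)-F(\rho)$ is bounded and $b(0+)=0$. Then for all $\phi\in C_c^\infty([0,T)\times\R^3)$,
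\begin{equation}\label{cont}
\int_{Q_T^w}F(\rho)(\partial_t\phi+\bu\cdot\nabla\phi)-b(\rho)\diver\bu\,\phi=-\int_{\Omega^{w_0}}F(\rho_0)\phi(0).
\end{equation}
\item For all test pairs $(\bphi,\psi)$,
\begin{multline}\label{mom}
\cF(\bphi)+\int_{\Gamma_T}\partial_tw\,\partial_t(\psi-\alpha_2\Delta\psi)-(\Delta w+\theta-\alpha_1\partial_tw)\Delta\psi\\
=-\int_{\Omega^{w_0}}(\rho\bu)_0\cdot\bphi(0)-\int_\Gamma v_0(\psi-\alpha_2\Delta\psi)(0).
\end{multline}
\item For all non-negative test pairs $(\phi,\psi)$,
\begin{equation}\label{ent}
\mathcal H(\phi)+\int_{\Gamma_T}(\fs(\theta)-\Delta w)\partial_t\psi-\nabla K(\theta)\cdot\nabla\psi+\sigma_\Gamma\psi\le\mathcal I(\phi,\psi).
\end{equation}
\item For a.e. $t$ we have $E(t)\le E_0$ in case (C), and in case (L)
\begin{equation}\label{en}
E(t)+\int_0^t\!\int_\Gamma\big(\alpha_1|\nabla\partial_tw|^2+\ep|\nabla\theta|^2\big)\le E_0 .
\end{equation}
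\end{enumerate}
A weak solution \emph{up to degeneracy} is a weak solution on $(0,T)$ for every $T<T^*$, where $T^*>0$ and either $T^*=\infty$ or $\dist(w(t,\Gamma),\{z_-,z_+\})\to0$ as $t\to T^*$.
\end{mydef}

\begin{rem}[Flat pairs]\label{flat}
Call a test pair \emph{flat} if it is $C^2$ and $\bphi=\psi(t,y)\bn(y)$, respectively $\phi=\psi(t,y)$, in a neighbourhood of the moving boundary. It suffices to check \eqref{mom} and \eqref{ent} for flat pairs. Indeed, extend $\psi$ constantly along normals and cut it off away from the boundary. Replace $f=\phi-\psi$ by $\operatorname{sgn}(f)(|f|-\delta)^+$. The new $\phi$ equals $\psi$ near the boundary and is still non-negative. Its derivatives converge boundedly a.e. as $\delta\to0$. It remains to mollify away from the boundary. Vector fields are treated componentwise. A flat pair is also a test pair for every displacement that is uniformly close to $w$.
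\end{rem}

\begin{rem}[Restarting]\label{restart}
Call $t$ a \emph{regular time} if item 6 holds at $t$, the state at $t$ is admissible, and $t$ is a Lebesgue point of the $L^1$-valued functions $\rho,\rho\bu,\rho s,\partial_tw,\fs(\theta)$. Almost every time is regular. At such a time, \eqref{cont}--\eqref{ent} hold on $(0,t)$ with the corresponding terminal terms. Hence a weak solution issuing from the state at $t$ continues the given one.
\end{rem}

We shall use the following existence result.

\begin{thm}[{\cite[Theorem 1.1]{MMNRT}}]\label{old}
Consider the shell (L). Assume \eqref{c1}--\eqref{c4} with $m=1$, $\ell=3$, $\zeta\simeq1+\vt$, and let $\alpha_1+\alpha_2>0$. For all admissible data there is a weak solution up to degeneracy, and $\bu\in L^2(0,T;W^{1,q}(\Omega^w))$ for all $q<2$ and $T<T^*$.\footnote{In \cite{MMNRT} positive constants such as $\ep$ are set to one, their values being irrelevant; see Section 1.2.2 there. The test functions are called smooth there. If $\partial\Omega$ is only $C^3$, this is understood to include the flat pairs, which are the ones used in Section 3.10 of that paper.}
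\end{thm}

\section{Step 1 - Approximate solutions}\label{step1}
By Agmon's inequality $\|f\|_\infty^2\le C\|f\|_{L^2}\|f\|_{H^2}$ on $\Gamma$, a displacement with energy at most $E_0$ satisfies
\begin{equation}\label{holder}
\|w(t)-w(t')\|_\infty\le C\sqrt{E_0|t-t'|},\qquad |t-t'|\le1 .
\end{equation}
We fix
\begin{equation}\label{T}
T=\min\big\{\tfrac12,\ c\,E_0^{-1}\dist(w_0(\Gamma),\{z_-,z_+\})^2\big\}
\end{equation}
with a small absolute constant $c$. Every such displacement starting from $w_0$ then stays in a fixed interval $[z_0,z_1]\subset(z_-,z_+)$ up to time $2T$. From now on, constants do not depend on the approximation index $n$.

\subsection{Approximation of the coefficients}
By \eqref{c5} we have $(1-m)/\ell<1/5$ and $9m+16(1-m)/\ell<12$. We can therefore choose $\lambda$, and then $r$, such that
\begin{equation}\label{exps}
\frac{1-m}\ell<\lambda<\frac15,\qquad \frac12+\frac\lambda6<\frac1r<\frac8{15},\qquad \frac{3m}{20}+\frac8{5r}<1 .
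\end{equation}
Replace $\alpha_1$ by $\alpha_1+1/n$, and $\mu,\zeta,\kappa$ by
\[
\mu_n=\mu+\frac{1+\vt}{n^{\lambda}},\qquad \zeta_n=\zeta+\frac{1+\vt}n,\qquad \kappa_n=\Big(\frac1\kappa+\frac1{n(1+\vt)^3}\Big)^{-1}+\frac{(1+\vt)^3}n .
\]
Theorem \ref{old} applies to these coefficients. We write $\bS_n,\sigma_n,\cF_n,\mathcal H_n$ for the quantities formed with them. Define $G_n>0$ by
$G_n(\vt)^2=\min\{(1+\vt)^\ell,n(1+\vt)^3\}+n^{-1}(1+\vt)^3$. Then
\begin{equation}\label{Gn}
\kappa_n\simeq G_n^2,\qquad (1+\vt)|G_n'|\le CG_n,\qquad \frac\vt{\mu_n}\le\min\{C(1+\vt)^{1-m},n^\lambda\}\le CG_n^{2\lambda}.
\end{equation}
In case (L), the $n$-th approximate solution is the one given by Theorem \ref{old}.

\subsection{The splitting for the conservative shell}\label{split}
Let $\ep=1/n$ and $h=1/n^2<T$. The approximate shell carries two temperatures. The first, $\theta$, belongs to a linear shell (L) with this $\ep$. The second, $\tau$, belongs to a reservoir with the laws $\fc,\fk$. Let $E_n$ and $S_n$ be defined as $E$ and $S$, with $\frac\ep2\theta^2+\fe(\tau)$ and $\ep\theta+\fs(\tau)$ in place of $\fe(\theta)$ and $\fs(\theta)$. By Lemma \ref{const}, we have $(\rho s)^+\le C(1+\rho e)$. Since also $\fs^+\le\fe$, the positive part of every term in $S_n$ is bounded when $E_n\le E_0$.

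Splitting off a part of the internal energy is in the spirit of the relaxation schemes of \cite{CP}. Restarting after converting an energy defect into heat has been used for the Euler system, cf. \cite{FJL}.

\smallskip\noindent\textbf{Mixing.}
Given functions $\theta\ge0$, $\tau>0$ on $\Gamma$ and a number $D\ge0$, define $\tau^+>0$ by
\begin{equation}\label{mix}
\tfrac\ep2(\tau^+)^2+\fe(\tau^+)=\tfrac\ep2\theta^2+\fe(\tau)+D .
\end{equation}
Since $\fs'(v)=\fe'(v)/v$, we have $\tau^+(\fs(\tau^+)-\fs(\tau))\ge\fe(\tau^+)-\fe(\tau)$. Replacing both temperatures by $\tau^+$ thus increases the entropy density by
\begin{equation}\label{gain}
\pi:=\ep(\tau^+-\theta)+\fs(\tau^+)-\fs(\tau)\ \ge\ \frac{D+\frac\ep2(\tau^+-\theta)^2}{\tau^+}\ \ge0 .
\end{equation}
At $t_0=0$ we let $\tau_0$ be the result of mixing $\theta=0$, $\tau=\theta_0$ and $D=0$.

\smallskip\noindent\textbf{The sub-problems.}
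Suppose that at a time $t_j\le T$ we have a state with $\theta=\tau=\tau_j$, $E_n=E_0$ and $S_n\ge S_0$. On $(t_j,t_j+h)$, let $(\rho,\bu,\vt,w,\theta)$ be the solution of Theorem \ref{old} issuing from this state. Let $P_n$ be the projection onto the Fourier modes of order at most $n$ on $\Gamma$. We then solve
\begin{equation}\label{res}
\partial_t\fe(\tau)-\diver(\fk(\tau)\nabla\tau)=\alpha_1|\nabla P_n\partial_tw|^2,\qquad \fe(\tau(t_j))=e^{h^4\Delta}\fe(\tau_j).
\end{equation}
The source is bounded and non-negative, and the datum is smooth and positive. By the maximum principle, $\tau$ is confined to a compact subset of $(0,\infty)$. So \eqref{res} is a uniformly parabolic equation for $\fe(\tau)$, and Schauder's fixed point theorem gives a solution $\fe(\tau)\in L^2H^1\cap H^1H^{-1}$. Testing by $\psi/\tau$ yields
\begin{equation}\label{resent}
\partial_t\fs(\tau)-\Delta K(\tau)=\sigma_{\Gamma,n}:=|\nabla\fh(\tau)|^2+\alpha_1|\nabla P_n\partial_tw|^2/\tau .
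\end{equation}
The function $\fs\circ\fe^{-1}$ is concave, so Jensen's inequality gives
\begin{equation}\label{jensen}
\fs(\tau(t_j))\ge e^{h^4\Delta}\fs(\tau_j).
\end{equation}
The reservoir receives no more energy than is dissipated in \eqref{en}. Hence, at regular times,
\[
D(t):=E_0-E_n(t)\ge0,\qquad S_n(t)\ge S_0 .
\]

\smallskip\noindent\textbf{Choice of the next time.}
For a regular time $t$, let $\tau^+(t)$ and $\pi(t)$ be obtained by mixing $\theta(t),\tau(t),D(t)$, and put $\Pi(t)=\int_\Gamma\pi(t)$. The mixed state has energy $E_0$ and entropy $S_n(t)+\Pi(t)$. Therefore $0\le\Pi(t)\le C$. Choose a regular time $t_{j+1}\in(t_j,t_j+h)$ such that
\begin{equation}\label{rule}
\sqrt{t-t_j}\,\big(\Pi(t)+h\big)\le2\sqrt{t_{j+1}-t_j}\,\big(\Pi(t_{j+1})+h\big)\quad\text{for all regular }t\in(t_j,t_j+h).
\end{equation}
Keep the solution on $(t_j,t_{j+1})$ and restart with $\tau_{j+1}=\tau^+(t_{j+1})$. The rule \eqref{rule} is a deterministic substitute for sampling at Poisson times: it makes the value of $\Pi$ at the restart control its time average. Letting $t\to t_j+h$ in \eqref{rule} gives $t_{j+1}-t_j\ge ch^3$. So we pass the time $T$ after at most $Ch^{-3}$ steps.

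\begin{lem}\label{scheme}
The resulting functions satisfy items 2--4 of Definition \ref{def} on $(0,T)$, with the approximate coefficients, and $E_n\le E_0$. For non-negative test pairs,
\begin{equation}\label{entn}
\mathcal H_n(\phi)+\int_{\Gamma_T}(\ep\theta+\fs(\tau)-\Delta w)\partial_t\psi+\ep\theta\Delta\psi-\nabla K(\tau)\cdot\nabla\psi+\sigma_{\Gamma,n}\psi\le\mathcal I(\phi,\psi)+Ch\|\Delta\psi\|_\infty .
\end{equation}
Moreover $S_n\ge S_0$, $\int_{Q_T^w}\sigma_n+\int_{\Gamma_T}\sigma_{\Gamma,n}\le C$, and
\begin{equation}\label{small}
\int_0^TD\,dt\le\frac C{n^2},\qquad \int_0^T\|\tau^+-\theta\|_{L^1(\Gamma)}^2\,dt\le\frac Cn .
\end{equation}
\end{lem}

\begin{proof}
A restart changes only $\theta$ and $\tau$, so the first claim follows from Remark \ref{restart}. To get \eqref{entn}, add \eqref{ent} and \eqref{resent} on each interval and sum over $j$. By \eqref{gain}, each mixing contributes a term of the good sign. Since $S_n\ge S_0$, we have $\|\fs(\tau_j)\|_{L^1}\le C$. By \eqref{jensen}, each smoothing therefore costs at most $Ch^4\|\Delta\psi\|_\infty$, and there are at most $Ch^{-3}$ of them.

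The same summation with $\phi=\psi=1$ bounds the entropy productions and gives $\sum_j\Pi(t_{j+1})\le C$. Divide \eqref{rule} by $\sqrt{t-t_j}$ and integrate:
\[
\int_0^T\Pi\,dt\le4\sum_j(t_{j+1}-t_j)\big(\Pi(t_{j+1})+h\big)\le Ch .
\]
Finally $\int_\Gamma\tau^+\le C$, because $\int_\Gamma\fe(\tau^+)\le E_0$. Thus \eqref{gain} and the Cauchy--Schwarz inequality give $D+\ep\|\tau^+-\theta\|_{L^1}^2\le C\Pi$. This proves \eqref{small}.
\end{proof}

\section{Step 2 - Uniform bounds}\label{step2}
We treat (L) and (C) together and mostly omit the index $n$. In both cases $z_0\le w\le z_1$, $\int\rho=M_0$, and
\begin{equation}\label{basic}
\int_{\Omega^w}(\rho|\bu|^2+\rho e)+\int_\Gamma\big(|\partial_tw|^2+\alpha_2|\nabla\partial_tw|^2+|\Delta w|^2\big)\le C,\qquad
\int_{\Omega^w}\rho s\ge-C,\qquad \int_{Q_T^w}\sigma_n\le C,
\end{equation}
the first two bounds holding for a.e. $t$. For (L), use \eqref{en}, and \eqref{ent} with $\phi=\psi$ depending only on $t$. The letter $\eta$ denotes small positive exponents independent of $n$.

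\subsection{Bounds from the energy and the entropy}
Let $s_\infty\in[-\infty,\infty)$ be the limit of $s_M$ at zero temperature (Lemma \ref{const}). Put $\mathcal L(\vt)=|\log\vt|$ if $s_\infty=-\infty$, and $\mathcal L(\vt)=\log(1+\vt)$ otherwise.

\begin{lem}\label{bounds}
The following are bounded uniformly in $n$:
\begin{enumerate}
\item[(a)] $\rho$ in $L^\infty L^{5/3}$, $\rho\bu$ in $L^\infty L^{5/4}$, $\vt$ in $L^\infty L^4$, $\nabla\log\vt$ in $L^2L^2$, and $\nabla\vt$ in $L^2L^{4/3}$;
\item[(b)] $G_n(\vt)$ and $\mathcal L(\vt)$ in $L^2H^1$, and $\theta$ in $L^{4/3}(0,T;L^{2+\eta}(\Gamma))$;
\item[(c)] an extension of $\bu$ in $L^{5/3}(0,T;W^{1,r}(\R^3))$, and $\partial_tw$ in $L^{5/3}(0,T;L^{10/3}\cap H^{1/3}(\Gamma))$;
\item[(d)] $\vt^4$, $\kappa_n(\vt)$, $\kappa_n(\vt)\nabla\log\vt$, $\rho|\bu|^2$, $\bS_n$, $\rho s$ and $\rho s\bu$ in $L^{1+\eta}(Q_T^w)$.
\end{enumerate}
\end{lem}

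\begin{proof}
(a) follows from \eqref{basic} and Lemma \ref{const}.

(b) By \eqref{Gn}, $|\nabla G_n(\vt)|^2+|\nabla\mathcal L(\vt)|^2\le C\sigma_n$. On half of $\Omega^w$ we have $\vt\le C$. If $s_\infty=-\infty$, then Lemma \ref{const}(c) and $\int\rho s\ge-C$ show that $\{c<\vt<1/c\}$ has measure at least $c$, for some $c>0$. Now apply the Poincar\'e inequality \eqref{poinc}. Next let $\ell'=\min\{\ell,3\}>4/3$, so that $G_n\ge\vt^{\ell'/2}$. By Lemma \ref{geo}, $\vt$ is bounded in $L^{\ell'}L^q$ for $q<3\ell'$, and $\theta$ in $L^{\ell'}L^q$ for $q<2\ell'$.

(c) By \eqref{Gn}, $|\bD\bu|\le CG_n^\lambda\sigma_n^{1/2}$. Also $G_n(\vt)$ is bounded in $L^2L^q$ for all $q<6$. Hence $\bD\bu$ is bounded in $L^{2/(1+\lambda)}L^q$ whenever $1/q>1/2+\lambda/6$. By \eqref{exps} we may take $q>r$, and $2/(1+\lambda)>5/3$. Apply Lemmas \ref{korn} and \ref{geo}. Since $r>15/8$, the trace of $\bu$ is bounded in $L^{10/3}\cap H^{1/3}$ by the same norm.

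(d) For $\vt^4$, interpolate between $L^\infty L^4$ and $L^{\ell'}L^q$ with $4<q<3\ell'$. For $\kappa_n$, use
$\int G_n^{2+\eta}\le\|G_n\|_{L^4}^2(\int G_n^{2\eta})^{1/2}$ and $G_n^{2\eta}\le C(1+\vt)^4$. Then $|\kappa_n\nabla\log\vt|\le(\kappa_n\sigma_n)^{1/2}$ is also bounded as claimed. By (c), $\bu$ is bounded in $L^{5/3}L^{5+\eta}$, which together with (a) controls $\rho|\bu|^2$. Next, $|\bS_n|\le C(1+\vt)|\nabla\bu|$. Finally, Lemma \ref{const} gives
\[
|\rho s|\le C\big(1+\vt^3+\rho^{5/4}+\rho\mathcal L(\vt)\big).
\]
Here $\vt^3+\rho^{5/4}$ is bounded in $L^\infty L^{4/3}$ and $\mathcal L(\vt)$ in $L^2L^{11/2}$. The bounds for $\rho s$ and $\rho s\bu$ follow, because $\frac34+\frac15<1$ and $\frac45+\frac2{11}<1$.
\end{proof}

\subsection{The layer at the shell}
Choose $\delta_0>0$ with $I=[z_0-3\delta_0,z_1+3\delta_0]\subset(z_-,z_+)$. Let $\xi$ be a smooth function supported in $I$ and equal to one on $[z_0-2\delta_0,z_1+2\delta_0]$. We set
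\[
\bN=\xi(z)\bn(y),\qquad d=w(t,y)-z,\qquad \Lambda_\delta=\{(t,x):z\in I,\ 0<d<\delta\}.
\]

\begin{lem}\label{key}
For every function $v$ on $\Gamma_T$ and every $\delta>0$,
\[
\int_{\Lambda_\delta}\rho|\bu|\,|v(t,y)|\le C\delta^\eta\|v\|_{L^{5/3}(0,T;L^{10/3}(\Gamma))}.
\]
\end{lem}

\begin{proof}
Fix $t$ and write $\rho|\bu|=(\rho|\bu|^2)^{1/6}\rho^{5/6}|\bu|^{2/3}$. H\"older's inequality with exponents $6,2,3$ and \eqref{basic} give
\[
\int_{\Lambda_\delta(t)}\rho|\bu||v|\le C\Big(\int_{\Lambda_\delta(t)}|\bu|^2|v|^3\Big)^{1/3}.
\]
Let $q=16r/15\in(2,20)$. We apply H\"older's inequality in $z$, then in $y$, and then Minkowski's inequality:
\[
\int_{\Lambda_\delta(t)}|\bu|^2|v|^3\le C\delta^{1-2/q}\|\bu\|_{L^q(I;L^{20}(\Gamma))}^2\|v\|_{L^{10/3}}^3 .
\]
Since $r>15/8$, the two-dimensional Sobolev inequality gives $W^{1,r}\subset L^r(I;L^{30}(\Gamma))$. The trace theorem gives $W^{1,r}\subset L^\infty(I;L^{10/3}(\Gamma))$. Moreover $\|f\|_{L^{20}}\le\|f\|_{L^{30}}^{15/16}\|f\|_{L^{10/3}}^{1/16}$. Hence $W^{1,r}\subset L^q(I;L^{20}(\Gamma))$, and
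\[
\int_{\Lambda_\delta(t)}\rho|\bu||v|\le C\delta^\eta\|\bu\|_{W^{1,r}}^{2/3}\|v\|_{L^{10/3}} .
\]
Integrate in time, using that $\|\bu\|_{W^{1,r}}^{2/3}$ is bounded in $L^{5/2}(0,T)$.
\end{proof}

The test function in part (a) of the next lemma goes back to \cite{Ku,BS1}.

\begin{lem}\label{layer}
\textup{(a)} For $\delta\le\delta_0$ we have $\int_{\Lambda_\delta}p\le C\delta^\eta$.

\noindent\textup{(b)} If $\alpha_2=0$, then for all $\chi\in C_c^\infty(0,T)$,
\begin{equation}\label{virial}
\int_{\Gamma_T}\chi|\Delta w|^2=\cF_n(\chi z\bN)+\int_{\Gamma_T}\partial_tw\,\partial_t(\chi w)+\chi\big((\alpha_1+\tfrac1n)\partial_tw-\theta\big)\Delta w .
\end{equation}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{gd}
\cF_n(\chi g(d)\bN)=0
\end{equation}
for every piecewise $C^1$ Lipschitz function $g$ on $[0,\infty)$ with $g(0)=0$. Suppose that $g$ is smooth and vanishes near zero. Let $w^i$ be space-time mollifications of $w$, and $d^i=w^i-z$. As $w^i\to w$ uniformly, \eqref{gd} holds with $d^i$ for large $i$. The divergence
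\[
\diver(g(d^i)\bN)=-\xi g'(d^i)+g(d^i)\diver\bN
\]
contains no derivative of $w^i$ and converges uniformly. This handles the pressure. The full gradient converges in every $L^q$, $q<\infty$, which suffices for $\rho\bu\otimes\bu$ and $\bS_n$ by Lemma \ref{bounds}(d). The time derivative is handled by Lemma \ref{key}, since $\partial_tw^i\to\partial_tw$ in $L^{5/3}L^{10/3}$. General $g$ follow by dominated convergence.

For (a), take $g(d)=\min\{d,\delta\}$ and let $\chi\uparrow1$ with $\|\chi'\|_{L^1}\le2$. Then
\[
\int_{\Lambda_\delta}p\le C\delta+C\int_{\Lambda_\delta}\rho|\bu||\partial_tw|+C\int_{\Lambda_\delta}(\rho|\bu|^2+|\bS_n|)(1+|\nabla w|)\le C\delta^\eta .
\]
Here we used Lemmas \ref{bounds} and \ref{key}, $|\Lambda_\delta|\le C\delta$, and the bound on $\nabla w$ in every $L^q$, $q<\infty$.

For (b), use the pair $(\chi w^i\bN,\chi w^i)$ in \eqref{mom} and pass to the limit in the same way, noting that $\diver(w^i\bN)=w^i\diver\bN$. Then subtract \eqref{gd} with $g(d)=d$. Since $w-d=z$, this gives \eqref{virial}.
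\end{proof}

\subsection{Equi-integrability of the pressure}
By \eqref{holder} we may pass to a subsequence with $w_n\to w$ uniformly. From here on $w$ denotes this limit. Every compact subset of $Q_T^w$ lies in $Q_T^{w_n}$ for large $n$.

Let $\cA=\nabla\Delta^{-1}$ and $\cR=\nabla\nabla\Delta^{-1}$ on $\R^3$. Let $f$ be bounded, compactly supported in space, and satisfy $\partial_tf+\diver(f\bu)+g=0$ with $g\in L^{5/3}L^r$. Let $\chi\in C_c^\infty(Q_T^w)$. Testing the momentum equation by $\chi\cA f$, after mollifying $f$ in space, gives the usual identity
\begin{multline}\label{bog}
\int\chi(pf-\bS_n:\cR f)=\int\bu\cdot\big(f\cR[\chi\rho\bu]-\cR[f]\chi\rho\bu\big)+\int\chi\rho\bu\cdot\cA g\\
-\int\big(\rho\bu\,\partial_t\chi+(\rho\bu\otimes\bu+p\mathbb I-\bS_n)\nabla\chi\big)\cdot\cA f .
\end{multline}
Let $T_k(\rho)=kT_1(\rho/k)$, where $T_1$ is smooth and concave, $T_1(\rho)=\rho$ on $[0,1]$, and $T_1=2$ on $[3,\infty)$. Take $f=(1+T_k(\rho))^\omega-1$ with a small $\omega>0$. Uniformly in $k$ and $n$, $f$ is bounded in $L^\infty L^{5/(3\omega)}$ and $g$ in $L^{5/3}L^{15/8}$. So $\cA f$ is bounded and $\cA g$ is bounded in $L^{5/3}L^5$. By Lemma \ref{bounds}, all terms in \eqref{bog} other than $\int\chi pf$ are bounded. Letting $k\to\infty$, we obtain $\int\chi p\rho^\omega\le C(\chi)$ for $\chi\geq0$.

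By Lemma \ref{const}, $\rho^{5/3}\le C(1+p)$. Combine the last estimate with Lemma \ref{layer}(a) near the shell, \eqref{basic} near $t=0$ and $t=T$, and the bound on $\vt^4$ in Lemma \ref{bounds}(d). We conclude that
\begin{equation}\label{equi}
\rho_n^{5/3},\quad p(\rho_n,\vt_n),\quad \rho_ne(\rho_n,\vt_n)\quad\text{are equi-integrable on }(0,T)\times\R^3 .
\end{equation}

\section{Step 3 - The limit $n\to\infty$}\label{step3}

\subsection{Convergences based on the uniform bounds}
We pass to subsequences without comment and denote weak limits by bars. Let $\rho,\bu,\vt$ be the weak limits in the spaces of Lemma \ref{bounds}. By Lemma \ref{geo}(c), $\gamma_w\bu=\partial_tw\,\bn$.

Since $r>15/8$, there is $q_0\in(1,5/4)$ such that $L^{q_0}$ embeds locally compactly into $W^{-1,r'}$. This gives the following rule.
\begin{itemize}
\item[($*$)] Let $f_n$ be bounded in $L^\infty L^{q_0}$ with $f_n(t)\rightharpoonup f(t)$ for a.e. $t$, and let $v_n\rightharpoonup v$ in $L^{5/3}W^{1,r}_{loc}$. Then $f_nv_n\to fv$ in distributions.
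\end{itemize}
By \eqref{cont} and the Arzel\`a--Ascoli theorem, $\rho_n(t)$ and $T_k(\rho_n)(t)$ converge weakly for a.e. $t$. Thus $\overline{\rho\bu}=\rho\bu$. In the same way, \eqref{mom} on interior cylinders and the $L^{5/4}$ bound give $\rho_n\bu_n(t)\rightharpoonup\rho\bu(t)$ in $L^{5/4}(\R^3)$ for a.e. $t$. By ($*$) and Lemma \ref{bounds}(d),
\begin{equation}\label{conv}
\rho_n\bu_n\otimes\bu_n\rightharpoonup\rho\bu\otimes\bu\quad\text{in }L^1((0,T)\times\R^3).
\end{equation}

\subsection{Pointwise convergence of the temperature}
We work on compact subsets of $Q_T^w$. The space-time field
$(\rho_ns_n,\ \rho_ns_n\bu_n-\kappa_n\nabla\log\vt_n)$, where $s_n=s(\rho_n,\vt_n)$, is bounded in $L^{1+\eta}$. Its divergence is non-negative, and hence locally bounded as a measure. For bounded Lipschitz $G$, the curl of $(G(\vt_n),0,0,0)$ is bounded in $L^{4/3}$. The div-curl lemma \cite{FN} gives
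$\overline{\rho s\,G(\vt)}=\overline{\rho s}\ \overline{G(\vt)}$.

The same argument applies to $(F(\rho_n),F(\rho_n)\bu_n)$ with $F\in C_c^1(0,\infty)$. It shows that the Young measure of $(\rho_n,\vt_n)$ is a product $\nu\otimes\nu'$ at almost every point. By Lemma \ref{bounds}(b), $\nu'$ is carried by $\{\mathcal L<\infty\}$. On that set $\rho s$ is continuous, by Lemma \ref{const}. Take $G(\vt)=\vt/(1+\vt)$. Since $s_M$ increases with $\vt$,
\[
0=\overline{\rho s\,G(\vt)}-\overline{\rho s}\ \overline{G(\vt)}\ge\frac{2a}3\iint(\vt_1^3-\vt_2^3)\big(G(\vt_1)-G(\vt_2)\big)\,d\nu'(\vt_1)\,d\nu'(\vt_2).
\]
So $\nu'$ is a Dirac mass. By Lemmas \ref{bounds} and \ref{geo}(c),
\begin{equation}\label{temp}
\vt_n\to\vt\ \text{ in }L^4,\qquad \theta_n\to\theta:=\gamma_w\vt\ \text{ in }L^1(0,T;L^2(\Gamma)),
\end{equation}
and both converge a.e. Consequently $\mu_n(\vt_n)\to\mu(\vt)$ and $\zeta_n(\vt_n)\to\zeta(\vt)$ in $L^4$, and $\bS_n\rightharpoonup\bS$ in $L^1$.

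\subsection{Pointwise convergence of the density}
Write $\overline{T_k}=\overline{T_k(\rho)}$. By \eqref{cont} and ($*$),
\begin{equation}\label{Tk}
\partial_t\overline{T_k}+\diver(\overline{T_k}\bu)=R_k:=\overline{(T_k(\rho)-\rho T_k'(\rho))\diver\bu}\quad\text{in }(0,T)\times\R^3,
\end{equation}
with initial value $T_k(\rho_0)$.

\smallskip\noindent\emph{The effective viscous flux.}
We compare \eqref{bog} for $f_n=T_k(\rho_n)$ with the same identity for the limit equation, in which the pressure is $\overline p$ and $f=\overline{T_k}$. Recall from \cite{FNP} that $f_n\cR_{ij}g_n-g_n\cR_{ij}f_n$ converges weakly to $f\cR_{ij}g-g\cR_{ij}f$ whenever $f_n\rightharpoonup f$ in $L^{q_1}$ and $g_n\rightharpoonup g$ in $L^{q_2}$ with $1/q_1+1/q_2<1$. By this fact and ($*$), the first two terms on the right of \eqref{bog} converge. The third converges because $\cA f_n\to\cA f$ locally uniformly. On the left we use
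\[
\bS:\cR f=(\tfrac43\mu+\zeta)f\diver\bu+2\mu\diver\big(\cR[f]\bu-f\bu\big).
\]
The last divergence equals $\nabla\bu:\cR f-f\diver\bu$, so it is bounded in $L^{3/2}$ along the sequence. Its weak limit is identified by ($*$). As the viscosities converge in $L^4$, we arrive at
\begin{equation}\label{evf}
\overline{pT_k}-\overline p\,\overline{T_k}=\big(\tfrac43\mu(\vt)+\zeta(\vt)\big)\big(\overline{T_k\diver\bu}-\overline{T_k}\diver\bu\big)\quad\text{a.e. in }Q_T^w .
\end{equation}

\smallskip\noindent\emph{A pointwise bound on the oscillations.}
Set
\[
Y=\Big(\overline{|\diver\bu|^{8/5}}\Big)^{5/8},\qquad X_k=\Big(\iint|T_k(\rho_1)-T_k(\rho_2)|^{8/3}\,d\nu(\rho_1)\,d\nu(\rho_2)\Big)^{3/8}.
\]
By Lemma \ref{const}(a), the left side of \eqref{evf} is non-negative and at least $cX_k^{8/3}-C\vt^{5/2}X_k$. By H\"older's inequality, the right side is at most $C(1+\vt)^mX_kY$. Hence
\[
X_k\le X:=C(1+\vt)^{3m/5}Y^{3/5}+C\vt^{3/2}.
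\]
We have $Y\in L^{5/3}L^r$ and $\vt\in L^\infty L^4$. The last condition in \eqref{exps} therefore gives $XY\in L^1(Q_T^w)$. By Fatou's lemma and Jensen's inequality, $\int|\rho_1-\rho|^{8/3}d\nu(\rho_1)\le X^{8/3}<\infty$ a.e.

\smallskip\noindent\emph{Renormalization.}
It follows that
\[
|R_k|\le Y\Big(\int_{\{\rho_1>k\}}T_k(\rho_1)^{8/3}\,d\nu\Big)^{3/8}\to0\quad\text{a.e. as }k\to\infty .
\]
Where $\overline{T_k}\le k/2$, we have $T_k(\rho_1)\le2|T_k(\rho_1)-\overline{T_k}|$ for $\rho_1>k$, and so $|R_k|\le2XY$. Let $F\in C^1[0,\infty)$ with $F(0)=0$ and $F'$ compactly supported. By dominated convergence, $F'(\overline{T_k})R_k\to0$ in $L^1$. The bounded solution $\overline{T_k}$ of \eqref{Tk} can be renormalized \cite{DL}. Letting $k\to\infty$, we get \eqref{cont} for $(\rho,\bu)$ and this $F$. It also holds for $F(\rho)=\rho$. Approximating $F$ and $b$ uniformly, we obtain it for $L_k(\rho)=\rho\int_1^\rho T_k(v)v^{-2}dv$, for which $b=T_k$.

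Subtract this equation from the limit of the approximate ones and integrate over $\R^3$. By \eqref{evf}, for a.e. $t$,
\[
\int\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)=\int_0^t\!\int\big(T_k(\rho)\diver\bu-\overline{T_k\diver\bu}\big)\le\int_{Q_T^w}|T_k(\rho)-\overline{T_k}|\,Y .
\]
The last integrand is at most $XY$ and tends to zero a.e. Thus $\overline{\rho\log\rho}=\rho\log\rho$, and $\rho_n\to\rho$ a.e.

By \eqref{equi} and Lemma \ref{bounds}, $p$, $\rho e$ and $\rho s$ now converge strongly in $L^1((0,T)\times\R^3)$. So \eqref{cont} passes to the limit for every admissible $F$. Equation \eqref{mom} passes to the limit for flat pairs, which suffices by Remark \ref{flat}.

\subsection{The entropy inequality}
\noindent\emph{The reservoir in case (C).}
By \eqref{small} and \eqref{temp}, $D_n\to0$ and $\tau_n^+\to\theta$ a.e. Then \eqref{mix} gives $\tau_n\to\theta$ a.e. By \eqref{ck},
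\[
|\nabla\log^+\tau_n|+|\nabla\fs^-(\tau_n)|\le C|\nabla\fh(\tau_n)|,
\]
and the right side is bounded in $L^2(\Gamma_T)$. Both $\fe(\tau_n)$ and $\fs(\tau_n)$ are bounded in $L^\infty L^1$. Hence $\fs^-(\tau_n)$ is bounded in $L^2(\Gamma_T)$. Given $L$, we have $\|\nabla\log^+\tau_n\|_{L^2}^2\le L$ outside a set of times of measure at most $C/L$. There Trudinger's inequality gives $\|\fe(\tau_n)\|_{L^2(\Gamma)}\le C(L)$. So $\fe(\tau_n)$ is equi-integrable. The functions $\tau$, $\fs^+(\tau)$ and $\fk(\tau)$ are bounded by $C(1+\fe(\tau))$. Therefore
\begin{equation}\label{reslim}
\tau_n\to\theta,\quad\fe(\tau_n)\to\fe(\theta),\quad\fs(\tau_n)\to\fs(\theta),\quad\fk(\tau_n)\to\fk(\theta),\quad n^{-1}\theta_n^2\to0\qquad\text{in }L^1(\Gamma_T).
\end{equation}
For the last limit we used $n^{-1}\|\theta_n\|_{L^2}^2\le Cn^{-1/2}\|\theta_n\|_{L^2}$ and \eqref{temp}.

\smallskip\noindent\emph{Positivity of the temperatures.}
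In both cases we now have $S(t)\ge S_0$ for a.e. $t$, with $s_M$ and $\fs$ extended to zero temperature by their limits. We claim that there is $c>0$ such that, for a.e. $t$, one of the sets $\{\vt(t)>c\}$ and $\{\theta(t)>c\}$ has measure at least $c$. Otherwise both temperatures tend to zero in measure along a sequence of such times. Lemma \ref{const}(c) and the fact that $\fs=o(\fe)$ at infinity then give $S_0\le M_0s_\infty+\fs(0+)$. This is false, since $S_0$ is finite and $\vt_0>0$.

By lower semicontinuity, $\nabla\log(\vt+\delta)$ is bounded in $L^2(Q_T^w)$ uniformly in $\delta>0$. Apply \eqref{poinc} to $\log^-(\vt+\delta)$ and let $\delta\to0$. We obtain $\log\vt\in L^2H^1$ and $\log\theta\in L^2(\Gamma_T)$. In particular $\vt>0$ and $\theta>0$ a.e.

\smallskip\noindent\emph{The fluid terms.}
The functions
\[
(2\mu_n/\vt_n)^{1/2}\bD\bu_n,\qquad(\zeta_n/\vt_n)^{1/2}\diver\bu_n,\qquad\kappa_n^{1/2}\vt_n^{-1}\nabla\vt_n
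\]
are bounded in $L^2$, and their squares add up to $\sigma_n$. Each is the product of an a.e. convergent factor and a weakly convergent factor. By Egorov's theorem, each converges weakly to the same expression formed with the limit. The same applies to $\rho_ns_n\bu_n$ in $L^1$. Moreover $\kappa_n(\vt_n)^{1/2}\to\kappa(\vt)^{1/2}$ in $L^2$. Hence $\mathcal H(\phi)\le\liminf\mathcal H_n(\phi)$ for $\phi\ge0$.

\smallskip\noindent\emph{The shell terms.}
In case (L) these are linear, and $\theta_n$ is bounded in $L^2H^1$. Consider case (C). The differences $\fh(\tau_n(t,y))-\fh(\tau_n(t,y'))$ are bounded in $L^2$ and converge a.e. Therefore $\nabla\fh(\tau_n)\rightharpoonup\nabla\fh(\theta)$ in $L^2$. By \eqref{reslim},
\[
\nabla K(\tau_n)=\fk(\tau_n)^{1/2}\nabla\fh(\tau_n)\rightharpoonup\nabla K(\theta)\quad\text{in }L^1 .
\]
If $\alpha_1>0$, then $\tau_n^{-1/2}\nabla P_n\partial_tw_n$ has a weak limit $V$ in $L^2$. Since $\tau_n^{1/2}\to\theta^{1/2}$ in $L^2$, we get $\nabla\partial_tw=\theta^{1/2}V$. Now \eqref{ent} follows from \eqref{entn} by lower semicontinuity and Remark \ref{flat}.

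\subsection{The energy balance}
Item 6 of Definition \ref{def} follows by integrating the approximate inequalities against non-negative functions of time and using lower semicontinuity. So the limit is a weak solution on $(0,T)$.

Now consider (C) with $\alpha_2=0$. For $\psi\in C^\infty(\Gamma)$, equation \eqref{mom} and Lemma \ref{bounds} show that the functions
\[
t\mapsto\int_\Gamma\partial_tw_n\psi+\int\rho_n\bu_n\cdot\psi\bN
\]
are bounded in $W^{1,1+\eta}(0,T)$. The second integral converges for a.e. $t$. Hence $\partial_tw_n(t)\to\partial_tw(t)$ weakly in $L^2(\Gamma)$, and strongly in $H^{-1/3}(\Gamma)$, for a.e. $t$. Interpolation with the bounds in $L^{5/3}H^{1/3}$ and $L^\infty L^2$ gives
\[
\partial_tw_n\to\partial_tw\quad\text{in }L^2(\Gamma_T).
\]
Together with \eqref{temp}, this lets us pass to the limit on the right side of \eqref{virial}; note that the field $\chi z\bN$ does not depend on $n$. The limit solution satisfies \eqref{mom} and the bounds used in Lemmas \ref{key} and \ref{layer}. So it satisfies \eqref{virial} itself, with $\cF$ and $\alpha_1$. It follows that
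\[
\int_{\Gamma_T}\chi|\Delta w_n|^2\to\int_{\Gamma_T}\chi|\Delta w|^2 .
\]
The remaining parts of the energy converge by \eqref{conv}, \eqref{reslim} and the $L^1$ convergence of $\rho e$. By \eqref{small},
\[
\int_0^T\chi E\,dt=\lim_{n\to\infty}\int_0^T\chi(E_0-D_n)\,dt=E_0\int_0^T\chi\,dt\qquad\text{for all }\chi\in C_c^\infty(0,T).
\]
Thus $E(t)=E_0$ for a.e. $t\in(0,T)$.

\subsection{Maximal interval of existence}
Restart the solution at a regular time in $(T/2,T)$, as in Remark \ref{restart}, and iterate. In case (C) with $\alpha_2=0$, choose only times at which $E=E_0$. The energy never exceeds $E_0$. If the restart times tend to infinity, the solution is global. If they tend to $T^*<\infty$, then \eqref{T} forces $\dist(w(t,\Gamma),\{z_-,z_+\})\to0$ along these times. By \eqref{holder}, the same holds as $t\to T^*$. This proves Theorems \ref{thmL} and \ref{thmC}.\qed

\appendix
\section{Appendix: the geometry}\label{appA}
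Here $z_0\le w\le z_1$ and $\|w\|_{H^2(\Gamma)}\le L$, and all constants are uniform in such $w$. Let $\Omega_*\Subset\Omega^w$ be the fixed $C^2$ domain that corresponds to the constant displacement $z_0-\delta_0$. The first lemma is standard, cf. \cite{LR}.

\begin{lem}\label{geo}
\textup{(a)} Let $1<q_1<q\le2$. There are bounded linear extension and trace operators from $W^{1,q}(\Omega^w)$ to $W^{1,q_1}(\R^3)$ and to $W^{1-1/q_1,q_1}(\Gamma)$. The trace is the limit along almost every normal line, so it commutes with compositions.

\noindent\textup{(b)} If $|f|\le A$ on a subset of $\Omega^w$, or $|\gamma_wf|\le A$ on a subset of $\Gamma$, of measure at least $c$, then
\begin{equation}\label{poinc}
\|f\|_{L^2(\Omega^w)}\le C(c)\big(\|\nabla f\|_{L^2(\Omega^w)}+A\big).
\end{equation}

\noindent\textup{(c)} Let $w_n\to w$ uniformly on $\Gamma_T$ and let $f_n$ be bounded in $L^q(0,T;W^{1,q}(\Omega^{w_n}))$, $q>1$. If $f_n\to f$ weakly (strongly) in $L^1$, then $\gamma_{w_n}f_n\to\gamma_wf$ weakly (strongly) in $L^1(\Gamma_T)$.
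\end{lem}

\begin{proof}
(a) Put $\tilde f(y,d)=f(\Psi(y,w(y)-d))$ for $0<d<\delta_0$. This change of variables has Jacobian comparable to one. It multiplies gradients by at most $C(1+|\nabla w|)$, and so does its inverse. Since $\nabla w$ is bounded in every $L^q$, $q<\infty$, each direction costs an arbitrarily small loss in the exponent. Reflect $\tilde f$, or take its trace, at $d=0$.

(b) Use the Poincar\'e inequality in $\Omega_*$ and integrate along normal lines. This bounds the $L^2$ distances of $f$ and $\gamma_wf$ from the mean of $f$ over $\Omega_*$ by $C\|\nabla f\|_{L^2}$. The hypothesis then bounds the mean.

(c) The trace differs from $\delta^{-1}\int_0^\delta\tilde f_n(\cdot,d)\,\mathrm dd$ by at most $C\delta^{1-1/q}$ in $L^1(\Gamma_T)$. For fixed $\delta$, these averages converge.
\end{proof}

For the full symmetric gradient, the next inequality is in \cite{ADL,Le}. The splitting used in the proof is due to Kondratiev and Oleinik \cite{KO}.

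\begin{lem}[Trace-free Korn inequality]\label{korn}
Let $3/2\le q_1<q<2$. Let $\rho\ge0$ satisfy $\int_{\Omega^w}\rho=M_0$ and $\|\rho\|_{L^{5/3}}\le L$. Then for all $\bu\in W^{1,q}(\Omega^w)$,
\[
\|\bu\|_{W^{1,q_1}(\Omega^w)}\le C\Big(\|\bD\bu\|_{L^q(\Omega^w)}+\int_{\Omega^w}\rho|\bu|\Big).
\]
\end{lem}

\begin{proof}
Put $A=\|\bD\bu\|_{L^q(\Omega^w)}$. The operator $\diver\bD=\frac12\Delta+\frac16\nabla\diver$ is elliptic. Let $\mathbf v$ be the convolution of its fundamental solution with $\diver(1_{\Omega^w}\bD\bu)$. By the Calder\'on--Zygmund theorem, $\|\mathbf v\|_{W^{1,q}(\Omega^w)}\le CA$.

The field $\mathbf h=\bu-\mathbf v$ solves $\diver\bD\mathbf h=0$ in $\Omega^w$, so it is biharmonic. Let $\varrho=\dist(\cdot,\partial\Omega^w)$. By interior estimates, $\varrho^2|\nabla^2\bD\mathbf h|$ is bounded by a constant times the maximal function of $1_{\Omega^w}\bD\mathbf h$. In three dimensions the kernel of $\bD$ consists of the conformal Killing fields, which are polynomials of degree at most two. Thus $\bD$ is injective on homogeneous cubic fields, which means that $|\nabla^3\mathbf h|\le C|\nabla^2\bD\mathbf h|$ pointwise. Consequently
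\[
\|\varrho^2\nabla^3\mathbf h\|_{L^q(\Omega^w)}\le CA .
\]
In particular, there is a polynomial field $\mathbf p$ of degree at most two with $\|\mathbf h-\mathbf p\|_{W^{3,q}(\Omega_*)}\le CA$.

For every $\eta>0$, $w$ is bounded in $C^{0,1/(1+\eta)}(\Gamma)$. Hence $\varrho\ge c\,d^{1+\eta}$ in $\Omega^w\setminus\Omega_*$, where $d=w(y)-z$. On each normal segment $0<d<d_*$ of this set we use Hardy's inequality
\[
\|d^\beta f\|_{L^q(0,d_*)}\le C\|d^{\beta+1}f'\|_{L^q(0,d_*)}+C|f(d_*)|,\qquad\beta\ge0 .
\]
Apply it to the derivatives of $\mathbf h-\mathbf p$ of orders two, one and zero, with $\beta=1+2\eta$, $2\eta$ and $0$. The end-point values lie on $\partial\Omega_*$ and are controlled by the trace theorem in $\Omega_*$. We get
\[
\|\mathbf h-\mathbf p\|_{L^q(\Omega^w\setminus\Omega_*)}+\|d^{2\eta}\nabla(\mathbf h-\mathbf p)\|_{L^q(\Omega^w\setminus\Omega_*)}\le CA .
\]
For small $\eta$, H\"older's inequality gives $\|\bu-\mathbf p\|_{W^{1,q_1}(\Omega^w)}\le CA$.

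Finally, $\|\mathbf p\|\le C\int\rho|\mathbf p|$ for any fixed norm on quadratic fields. Otherwise, taking weak limits in $L^{5/3}$, we would find a density of mass $M_0$ carried by the zero set of a non-zero polynomial. Since $W^{1,q_1}(\Omega^w)\subset L^{5/2}(\Omega^w)$, we have $\int\rho|\mathbf p|\le\int\rho|\bu|+CA$.
\end{proof}

\section{Appendix: the constitutive relations}
The following facts are essentially contained in \cite[Chapters 2 and 3]{FN}.

\begin{lem}\label{const}
Assume \eqref{c1}--\eqref{c3}.

\noindent\textup{(a)} The functions $p$ and $\rho e$ are non-negative and extend continuously to $[0,\infty)^2$. We have
$1+p\simeq1+\rho e\simeq1+\rho^{5/3}+\vt^4$, and for $\rho_1\ge\rho_2$,
\[
p(\rho_1,\vt)-p(\rho_2,\vt)\ge\max\{0,\ c(\rho_1-\rho_2)^{5/3}-C\vt^{5/2}\}.
\]

\noindent\textup{(b)} We have $0<\vt\,\partial_\vt s_M\le C$ and $|\rho\,\partial_\rho s_M|\le C$. There is $s_\infty\in[-\infty,\infty)$ such that $s_M\downarrow s_\infty$ as $\vt\downarrow0$, uniformly for $\rho$ bounded away from zero. In particular
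\[
s_M\le C(1+|\log\rho|+\log^+\vt),\qquad|s_M|\le C(1+|\log\rho|+\mathcal L(\vt)).
\]

\noindent\textup{(c)} Let $(\rho_j,\vt_j)$ be defined on uniformly bounded domains, with mass $M_0$ and bounded internal energy. If $\vt_j\to0$ in measure, then $\limsup\int\rho_js(\rho_j,\vt_j)\le M_0s_\infty$.
\end{lem}

\begin{proof}
(a) For $Z>\overline Z$ we have $e_M=\frac32\rho^{2/3}P(Z)Z^{-5/3}$ and
$\partial_\vt e_M=\frac94(\frac53P(Z)/Z-P'(Z))\in(0,C]$.
So $P(Z)Z^{-5/3}$ decreases to a limit $p_\infty$, which is positive by \eqref{c2}. Integrating in $\vt$ gives $0\le e_M-\frac32p_\infty\rho^{2/3}\le C\vt$ everywhere. For $Z\le\overline Z$ we have $0\le p_M\le C\rho\vt$, by \eqref{c3} and monotonicity in $\rho$. For $Z$ larger than some $Z_1$,
\[
\partial_\rho p_M=\vt P'(Z)\ge\tfrac53p_\infty\rho^{2/3}-C\vt\ge p_\infty\rho^{2/3}.
\]
Integration in $\rho$ gives the lower bound for the pressure differences. The other claims follow from these bounds and Young's inequality.

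(b) Gibbs' relation reads $\vt\partial_\vt s_M=\partial_\vt e_M$ and $\vt\partial_\rho s_M=\partial_\rho e_M-p_M/\rho^2$. For $Z\le\overline Z$ we have $e_M+p_M/\rho\le C\vt$, and so $|\rho\partial_\rho s_M|\le C$. For $Z>\overline Z$ we find $\rho\partial_\rho s_M=-\frac23\vt\partial_\vt s_M$. In that region $s_M$ is therefore a decreasing function of $Z$ alone, and $s_\infty$ is its limit at infinity.

(c) Fix $L>s_\infty$ and $\delta\in(0,1)$. Choose $\vt_\delta\in(0,1]$ such that $s_M\le L$ for $\rho\ge\delta$ and $\vt\le\vt_\delta$. For $\rho<\delta$ and $\vt\le1$ we have $\rho(s_M-L)\le C(L)\sqrt\delta$. The measure of $\{\vt_j>\vt_\delta\}$ tends to zero, and $\rho_j$, $\rho_js_M^+$, $\vt_j^3$ are equi-integrable. Hence $\limsup\int\rho_j(s-L)\le C(L)\sqrt\delta$. Let $\delta\to0$ and then $L\downarrow s_\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADL} G. Acosta, R. G. Dur\'an, A. L. Lombardi. Weighted Poincar\'e and Korn inequalities for H\"older $\alpha$ domains. \emph{Math. Methods Appl. Sci.} 29 (2006), 387--400.
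\bibitem{BHN} K. Bhandari, B. Huang, \v S. Ne\v casov\'a. Weak solutions to a full compressible magnetohydrodynamic flow interacting with thermoelastic structure. arXiv:2505.23539.
\bibitem{BN} D. Breit, P. M. Ngougoue Ngougoue. Well-posedness and regularity in thermodynamics of compressible fluid-structure interactions. arXiv:2607.04752.
\bibitem{BS1} D. Breit, S. Schwarzacher. Compressible fluids interacting with a linear-elastic shell. \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.
\bibitem{BS2} D. Breit, S. Schwarzacher. Navier--Stokes--Fourier fluids interacting with elastic shells. arXiv:2101.00824.
\bibitem{CP} F. Coquel, B. Perthame. Relaxation of energy and approximate Riemann solvers for general pressure laws in fluid dynamics. \emph{SIAM J. Numer. Anal.} 35 (1998), 2223--2249.
\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
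\bibitem{FJL} E. Feireisl, A. J\"ungel, M. Luk\'a\v cov\'a-Medvid'ov\'a. Maximal dissipation and well-posedness of the Euler system of gas dynamics. Preprint, 2025.
\bibitem{FN} E. Feireisl, A. Novotn\'y. \emph{Singular limits in thermodynamics of viscous fluids}. Second edition, Birkh\"auser, 2017.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
\bibitem{KO} V. A. Kondratiev, O. A. Oleinik. On Korn's inequalities. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 308 (1989), 483--487.
\bibitem{Ku} P. Kuku\v cka. On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains. \emph{Math. Methods Appl. Sci.} 32 (2009), 1428--1451.
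\bibitem{Le} D. Lengeler. Weak solutions for an incompressible, generalized Newtonian fluid interacting with a linearly elastic Koiter type shell. \emph{SIAM J. Math. Anal.} 46 (2014), 2614--2649.
\bibitem{LR} D. Lengeler, M. R\r u\v zi\v cka. Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell. \emph{Arch. Ration. Mech. Anal.} 211 (2014), 205--255.
\bibitem{Li} P.-L. Lions. \emph{Mathematical topics in fluid mechanics, Vol. 2}. Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830.
\bibitem{MMNRT} V. M\'acha, B. Muha, \v S. Ne\v casov\'a, A. Roy, S. Trifunovi\'c. Existence of a weak solution to a nonlinear fluid-structure interaction problem with heat exchange. \emph{Comm. Partial Differential Equations} 47 (2022), 1591--1635. Numbering refers to arXiv:2109.11096.
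\bibitem{MS} S. Mitra, S. Schwarzacher. Thermal effects in fluid structure interactions. arXiv:2510.04801.
\bibitem{TW} S. Trifunovi\'c, Y.-G. Wang. On the interaction problem between a compressible viscous fluid and a nonlinear thermoelastic plate. arXiv:2010.01639.
\end{thebibliography}

\end{document}
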